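\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Global Kato smoothing for the derivative NLS]{Sharp global-in-time Kato smoothing for the derivative NLS below the mass of the stationary soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the derivative nonlinear Schr\"odinger equation on the line in the scaling-critical space $L^2$. We prove that every solution of mass $M<2\pi$ gains half a derivative in $L^\infty_xL^2_t$, globally in time, with squared norm at most $CM/(2\pi-M)$. The threshold and the rate are both optimal. This proves Majdoub's conjecture on the mass threshold for uniform local smoothing. It also answers his question on global-in-time smoothing, which was open even for small mass.
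\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A free Schr\"odinger wave of frequency $\xi$ travels with speed $2|\xi|$, so it spends a time of order $1/|\xi|$ near a given point. Integration in time therefore gains half a derivative. This is the local smoothing effect of Kato \cite{Ka}, Constantin and Saut \cite{CS}, Sj\"olin \cite{Sj} and Vega \cite{Ve}. In one dimension, it has the global, scale-invariant form
\begin{equation}\label{linear}
\sup_{x\in\R}\int_\R\big||\p|^{1/2}e^{it\p^2}q_0(x)\big|^2dt\lesssim\|q_0\|_{L^2}^2,
\end{equation}
due to Kenig, Ponce and Vega \cite{KPV}.

This paper concerns the analogue of \eqref{linear} for the derivative nonlinear Schr\"odinger equation
\begin{equation}\label{DNLS}
i\p_tq+q''+i(|q|^2q)'=0,\qquad q(0)=q_0,
\end{equation}
where primes denote derivatives in $x\in\R$. The equation describes Alfv\'en waves in a plasma \cite{Mj}, and is completely integrable \cite{KN}. The mass $M=\int|q|^2dx$ is conserved, and it is invariant under the scaling $q\mapsto N^{1/2}q(N^2t,Nx)$.

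Solutions of \eqref{DNLS} need not disperse, however small their mass. For $|c|<2$ there is a solitary wave $e^{it}\varphi_c(x-ct)$ with
\begin{equation}\label{soliton}
|\varphi_c(x)|^2=\frac{4-c^2}{\cosh(\sqrt{4-c^2}\,x)-c/2},\qquad M=8\arctan\sqrt{\frac{2+c}{2-c}};
\end{equation}
see \cite{KN,CO}. Thus scattering and global Strichartz estimates fail on every ball of $L^2$. A moving soliton is compatible with \eqref{linear}, but the stationary one, whose mass is $2\pi$, is not.

Hayashi and Ozawa \cite{HO} proved global well-posedness in $H^1$ for $M<2\pi$, and Wu \cite{Wu} raised the bound to $4\pi$. The mass restriction was removed for weighted data by inverse scattering, which also gives soliton resolution for generic such data \cite{JLPS}. It was removed in $H^{1/2}$ by Bahouri and Perelman \cite{BP}. Building on the equicontinuity results of \cite{KNV,HKV}, Harrop-Griffiths, Killip, Ntekoume and Vi\c san \cite{HKNV} then proved global well-posedness in $L^2$. They obtained local smoothing on bounded time intervals, with a constant that depends on the frequency profile of the data, and showed that this dependence cannot be removed at mass $2\pi$.

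Majdoub \cite{Ma} asked when the constant depends on the mass alone. With $W(x)=\sech^6(x/99)$, he defined
\begin{equation}\label{Cm}
\mathcal C(m)=\sup_{0<M(q_0)\le m}\ \frac1{M(q_0)}\ \sup_{y\in\R}\int_{-1}^1\|W(\cdot-y)q(t)\|_{H^{1/2}}^2\,dt .
\end{equation}
He proved that $\mathcal C(m)$ is finite for small $m$, is infinite for $m\ge2\pi$, and is at least $c(2\pi-m)^{-1}$ as $m\uparrow2\pi$ \cite[Corollary 1.3, Theorem 1.4]{Ma}. He conjectured that $\mathcal C(m)$ is finite for all $m<2\pi$ and that this lower bound gives the true rate \cite[Conjecture 1.5]{Ma}. He also asked whether smoothing holds globally in time when the mass is small \cite[Section 5]{Ma}.

We settle both problems, by proving the global estimate \eqref{linear} for all solutions with $M<2\pi$, with the optimal dependence on $M$.

Several ingredients come from earlier work. Microscopic conservation laws for \eqref{DNLS} were developed by Tang and Xu \cite{TX}, and were used for local smoothing in \cite{HKNV}. The comparison between the argument of the transmission coefficient and the low frequency mass, on which Proposition \ref{transport} rests, appears in \cite{HKV}; see also \cite{BP,KNV}. The restriction on the eigenvalues in Lemma \ref{prufer} is a known consequence of the trace formula \cite{BP,HKV,Ma}. We also use the gauge transformation of \cite{HO} and Tao's frequency envelopes \cite{Ta}. The new points are an exact formula for the flux in which the threshold $2\pi$ is visible, and a way to close the resulting estimates over all frequency scales and for all time.

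\section{Statement of the main result}

\subsection{Notation}

We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$. In particular, implicit constants do not depend on $M<2\pi$. We write $\|\cdot\|_p$ for the norm of $L^p(\R_x)$, and use the unitary Fourier transform. The operator $(\lambda+\p)^{-1}$ is convolution with $e^{-\lambda x}\mathbf 1_{x>0}$.

Fix an even smooth function $0\le\chi\le1$, equal to one on $[-1,1]$ and supported in $[-2,2]$. For $N\in2^{\mathbb Z}$, let $P_{\le N}=\chi(-i\p/N)$, $P_N=P_{\le N}-P_{\le N/2}$ and $P_{>N}=1-P_{\le N}$. We write $q_N=P_Nq$, and so on. Sums over frequencies are dyadic, and
\[
\omega(r)=\min(r,1/r).
\]

\subsubsection*{The solutions}
Schwartz data give global Schwartz solutions. By \cite[Theorem 1.1]{HKNV}, the solution map extends to a jointly continuous map $\R\times L^2\to L^2$. This extension is what we mean by the solution with $L^2$ data.

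\subsubsection*{The stationary soliton}
It is $e^{it}q_*$, where
\[
q_*(x)=Q(x)\exp\Big(-\frac{3i}4\int_{-\infty}^xQ^2\Big),\qquad Q(x)=2\sech^{1/2}(2x),\qquad\|Q\|_2^2=2\pi .
\]
For $N>0$ and $y\in\R$ we set $u^{N,y}(x)=N^{1/2}u(N(x-y))$. We denote by $\mathcal G$ the set of all $e^{i\theta}q_*^{N,y}$, and by $\mathcal G_0$ the set of all $e^{i\theta}Q^{N,y}$. Distances to these sets are taken in $L^2$.

\subsection{The main result and a description of the proof}

\begin{theorem}[Global Kato smoothing]\label{main}
There is an absolute constant $C$ such that, for every $q_0\in L^2(\R)$ with $M=\|q_0\|_2^2<2\pi$, the solution of \eqref{DNLS} satisfies
\begin{equation}\label{maineq}
\big\||\p|^{1/2}q\big\|_{L^\infty_xL^2_t(\R\times\R)}^2+\sum_{N\in2^{\mathbb Z}}N\|q_N\|_{L^\infty_xL^2_t(\R\times\R)}^2\le\frac{CM}{2\pi-M}.
\end{equation}
\end{theorem}

\begin{remark}
The estimate is optimal. For the solitary wave \eqref{soliton}, the first term equals $|c|^{-1}\||\p|^{1/2}\varphi_c\|_2^2$. This is infinite for $c=0$. As $c\uparrow0$, it is comparable to $(2\pi-M)^{-1}$, because $2\pi-M=2|c|+O(c^2)$.
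\end{remark}

\begin{corollary}[Uniform local smoothing]\label{corC}
For $0<m<2\pi$ we have $\mathcal C(m)\lesssim(2\pi-m)^{-1}$. Together with the lower bound in \cite{Ma}, this proves \cite[Conjecture 1.5]{Ma}.
\end{corollary}

\begin{corollary}[Local decay]\label{corD}
If $q_0\in L^2$, $M<2\pi$ and $R(T)=o(T)$, then
\[
\lim_{T\to\infty}\frac1T\int_{-T}^T\int_{|x|\le R(T)}|q(t,x)|^2\,dx\,dt=0 .
\]
\end{corollary}

The proof of Theorem \ref{main} has four steps.

\medskip
{\bf Step 1:} In Section \ref{sec:riccati}, we show that for $M<2\pi$ a Riccati equation has a global solution at every frequency scale $\lambda>0$. It yields a conservation law whose flux is, up to errors, the energy density of the focusing quintic NLS.

\medskip
{\bf Step 2:} In Section \ref{sec:orbit}, we prove that only a bounded number of dyadic scales ever carry a given amount of mass. We also prove that the solution can resemble a stationary soliton only along a straight line in space-time, whose speed is at least of order $2\pi-M$ in the units of that soliton.

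\medskip
{\bf Step 3:} In Sections \ref{sec:mixed} and \ref{sec:flux}, we integrate the conservation law against a wide spatial window. The Gagliardo--Nirenberg inequality makes the flux uniformly coercive, except on the line found in Step 2. The time needed by that line to cross the window produces the factor $(2\pi-M)^{-1}$.

\medskip
{\bf Step 4:} In Section \ref{sec:proof}, we pass from window averages to bounds that are pointwise in $x$. At scales that carry little mass, this can be done without loss. At the remaining scales there is a loss, which we overcome by using the gaps between them.

\section{The Riccati equation and its conservation law}\label{sec:riccati}

Here we recall the Lax pair of Kaup and Newell \cite{KN}, and compute the flux that drives the proof. For $\Re\lambda>0$, let
\[
U=\begin{pmatrix}\lambda/2&-iq/2\\ \lambda\bar q&-\lambda/2\end{pmatrix},\qquad
\Gamma=(i\lambda-|q|^2)U+\begin{pmatrix}0&q'/2\\-i\lambda\bar q'&0\end{pmatrix}.
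\]
A direct computation shows that \eqref{DNLS} is equivalent to $\p_tU-\Gamma'+[U,\Gamma]=0$.

The Jost solutions of $\psi'=U\psi$ are $\psi^\mp=e^{\pm\lambda x/2}n^\mp$, where $n^-\to(1,0)$ at $-\infty$ and $n^+\to(0,1)$ at $+\infty$. The first is determined by
\[
n_1^-(x)=1-\frac i2\int_{-\infty}^xq\,n_2^-,\qquad n_2^-=\lambda(\lambda+\p)^{-1}(\bar q\,n_1^-).
\]
This is a Volterra equation for $n_1^-$, and its kernel is dominated by a function of the integration variable whose $L^1$ norm is at most $|\lambda|M/(2\Re\lambda)$. The same holds for $n^+$. Hence $n^\pm$ are bounded for every $q\in L^2$, and $\psi^\pm(0)$ are nonzero vectors that are continuous in $(\lambda,q)$ and holomorphic in $\lambda$. We set
\[
a(\lambda)=\det(\psi^-,\psi^+)=\lim_{x\to+\infty}n_1^-(x).
\]
Where $\psi_1^-\ne0$, the ratio $F=\psi_2^-/\psi_1^-$ satisfies
\begin{equation}\label{RicF}
F'=\lambda(\bar q-F)+\tfrac i2qF^2,
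\end{equation}
and it is the only solution that tends to zero at $-\infty$. If $a(\lambda)\ne0$, then $F\to0$ at $+\infty$. If $a(\lambda)=0$, we call $\lambda$ an eigenvalue. In that case $\psi^-=\beta\psi^+$ with $\beta\neq0$, and $|F|\to\infty$ at $+\infty$.

Along a Schwartz solution of \eqref{DNLS}, we have
\begin{equation}\label{Jostt}
\p_t\psi^\mp=(\Gamma\mp i\lambda^2/2)\psi^\mp .
\end{equation}
Indeed, the difference of the two sides solves $\psi'=U\psi$ and is $o(|\psi^\mp|)$ at $\mp\infty$. Consequently, eigenvalues are conserved and $\beta(t)=e^{-i\lambda^2t}\beta(0)$.

\begin{lemma}\label{prufer}
Let $q$ be Schwartz and $\alpha=\arg\lambda\in(-\frac\pi2,\frac\pi2)$. If $M<2\pi+4\alpha$, then $\psi_1^-$ has no zeros, $F$ is bounded, and $\lambda$ is not an eigenvalue.
\end{lemma}

\begin{proof}
Let $s=|F|^2/(2|\lambda|)$. By \eqref{RicF}, as long as $\psi_1^-\neq0$,
\[
s'=\Re\big[qF(e^{-i\alpha}+is)\big]-|F|^2\cos\alpha\le\frac{|q|^2}{4\cos\alpha}\big(\cos^2\alpha+(s-\sin\alpha)^2\big).
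\]
Thus $\Theta=\arctan\frac{s-\sin\alpha}{\cos\alpha}$ satisfies $\Theta'\le|q|^2/4$ and $\Theta(-\infty)=-\alpha$. It follows that $\Theta\le M/4-\alpha<\pi/2$, so $s$ stays bounded. Since $F$ would blow up at a zero of $\psi_1^-$, or at $+\infty$ for an eigenvalue, the claims follow.
\end{proof}

From now until the end of Section \ref{sec:schw}, $q$ is a Schwartz solution of \eqref{DNLS} with $0<M<2\pi$. For real $\lambda>0$, Lemma \ref{prufer} allows us to define
\[
f=f_\lambda=\bar F,\qquad h=h_\lambda=q-f,\qquad w=h\bar f,\qquad \Xi=\lambda h+\tfrac i4|f|^2f .
\]
One should think of $f$ and $h$ as the parts of $q$ at frequencies below and above $\lambda$. We have
\begin{equation}\label{Ric}
f'=\lambda h-\tfrac i2\bar qf^2,\qquad\text{or equivalently}\qquad \Xi=f'+\tfrac{3i}4|f|^2f+\tfrac i2\bar hf^2 .
\end{equation}
Since $f$ is bounded and $f'+(\lambda+\frac i2\bar qf)f=\lambda q$, the function $f$ is Schwartz in $x$, locally uniformly in $t$.

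\begin{proposition}[The flux]\label{flux}
For every $\lambda>0$, the integral $\int q\bar f\,dx$ is conserved, and $\p_t\Im(q\bar f)+\mathcal J'=0$ with
\begin{equation}\label{J}
\mathcal J=\frac2\lambda\Big(|\Xi|^2-\frac1{16}|f|^6\Big)+(\Re w+|h|^2)\Im w-(\Re w)' .
\end{equation}
Moreover,
\begin{equation}\label{Rew}
(\lambda+\p)\Re w=\tfrac12(|q|^2-|h|^2)'+\tfrac12|f|^2\Im w .
\end{equation}
\end{proposition}

\begin{proof}
We compute $\p_t\p_x\log\psi_1^-$ in two ways, using $\psi'=U\psi$ and \eqref{Jostt}. This gives
\[
\p_t(q\bar f)+j'=0,\qquad j=i\lambda q\bar h-iq'\bar f+|q|^2q\bar f .
\]
Let $z=q\bar f=|f|^2+w$. By \eqref{Ric},
\[
\Re(q'\bar f)=(\Re z)'-\lambda\Re(q\bar h)+\Re z\Im z .
\]
Also $|q|^2-\Re z=\Re(q\bar h)=|h|^2+\Re w$, and $\Im z=\Im w$. Hence
\[
\Im j=(2\lambda+\Im w)(|h|^2+\Re w)-(|f|^2+\Re w)' .
\]
Equation \eqref{Ric} also gives
\begin{equation}\label{modf}
2\lambda\Re w=(|f|^2)'+|f|^2\Im w .
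\end{equation}
Substituting this, and using $2\lambda|h|^2+|f|^2\Im w=\frac2\lambda(|\Xi|^2-\frac1{16}|f|^6)$, we obtain \eqref{J}. Finally, \eqref{Rew} follows from \eqref{modf} and $|f|^2=|q|^2-|h|^2-2\Re w$.
\end{proof}

We next compare $f$ with its linearization $f^0=\lambda(\lambda+\p)^{-1}q$. Define
\begin{equation}\label{clam}
c_\lambda(t)=\sum_N\omega(N/\lambda)^{1/2}\|q_N(t)\|_2,\qquad\text{so that}\quad\sum_{\lambda\in2^{\mathbb Z}}c_\lambda(t)^2\lesssim M .
\end{equation}

\begin{lemma}\label{small}
There is an absolute $c_*>0$ such that, at any time when $c_\lambda\le c_*$,
\[
\|f\|_\infty\lesssim\lambda^{1/2}c_\lambda,\qquad\|f-f^0\|_2\lesssim c_\lambda^2 .
\]
\end{lemma}

\begin{proof}
By Bernstein's inequality,
\begin{equation}\label{f0}
\|f^0\|_\infty\lesssim\sum_NN^{1/2}\|P_Nf^0\|_2\lesssim\lambda^{1/2}c_\lambda .
\end{equation}
Since $f=f^0-\frac i2(\lambda+\p)^{-1}(\bar qf^2)$, the continuous function $G(x)=\sup_{y\le x}|f(y)|$ satisfies $G\le\|f^0\|_\infty+C\lambda^{-1/2}G^2$. It vanishes at $-\infty$, so $G\le2\|f^0\|_\infty$ if $c_*$ is small. Then $\|f-f^0\|_2\le\lambda^{-1}\|q\|_2\|f\|_\infty^2\lesssim c_\lambda^2$.
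\end{proof}

\section{The orbit in frequency and in space}\label{sec:orbit}

This section contains two facts about the whole orbit. The first says that the mass moves only a bounded total distance on the logarithmic frequency axis. Let
\[
M_t(\lambda)=\int_{|\xi|\le\lambda}|\hat q(t,\xi)|^2d\xi,\qquad A_N=\sup_{t\in\R}\|q_N(t)\|_2 .
\]

\begin{proposition}[Transport in frequency]\label{transport}
For all $t,t'\in\R$,
\begin{equation}\label{W1}
\sum_{\lambda\in2^{\mathbb Z}}|M_t(\lambda)-M_{t'}(\lambda)|\lesssim M .
\end{equation}
Consequently, $\#\{N:A_N>\eps\}\lesssim\eps^{-4}$ for $0<\eps<1$.
\end{proposition}

\begin{proof}
We have $\Re\int q\overline{f^0}=\int\frac{\lambda^2}{\lambda^2+\xi^2}|\hat q|^2=M_t(\lambda)+O(c_\lambda(t)^2)$. By Lemma \ref{small}, the conserved quantity $\Re\int q\bar f$ therefore equals $M_t(\lambda)+O(c_\lambda(t)^2)$ whenever $c_\lambda(t)\le c_*$. Hence
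\[
|M_t(\lambda)-M_{t'}(\lambda)|\lesssim c_\lambda(t)^2+c_\lambda(t')^2 .
\]
This bound is trivial if one of the two numbers on the right exceeds $c_*^2$, so it holds in all cases. Summing with \eqref{clam} gives \eqref{W1}.

Next, $M_t$ is nondecreasing, so for every $k\ge1$,
\[
\|q_N(t)\|_2^2\le\frac1k\sum_{j=1}^k\big[M_t(2^jN)-M_t(2^{-j}N)\big]\le M_0(2^kN)-M_0(2^{-k}N)+\frac Ck .
\]
Take $k\sim\eps^{-2}$ with $C/k\le\eps^2/2$. If $A_N>\eps$, the difference on the right exceeds $\eps^2/2$. These differences sum over $N$ to $2kM$, which gives the count.
\end{proof}

The second fact locates the solution at the times when it is close to $\mathcal G$.

\begin{proposition}[Trajectory near the stationary soliton]\label{traj}
There is an absolute $\eta_0\in(0,\frac1{10}]$ with the following property. Suppose that $\dist(q(t),\mathcal G)<\eta_0$ at some time. Then there are $N_0>0$ and $x_0,V\in\R$ with
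\[
|V|\gtrsim(2\pi-M)N_0
\]
such that, whenever $\|q(t)-e^{i\theta}q_*^{N,y}\|_2<\eta_0$, we have
\[
N\sim N_0\qquad\text{and}\qquad|y-x_0-Vt|\lesssim N_0^{-1}.
\]
\end{proposition}

\begin{proof}
Suppose that $\|q(t)-e^{i\theta}q_*^{N,y}\|_2<\frac1{10}$. Then $M_t(\lambda)\le1$ for $\lambda\le N/C$, and $M_t(\lambda)\ge5$ for $\lambda\ge CN$. By \eqref{W1}, any two such values of $N$ have ratio at most an absolute constant $C_1$. Let
\[
\mathcal K=\{r\zeta:\ C_1^{-1}\le r\le C_1,\ |\zeta-1|\le\tfrac12\},
\]
a compact subset of the right half-plane.

For the potential $q_*$ and $\lambda=1$, one checks that $F=\frac12(1-ie^{2x})\bar q_*$ solves \eqref{RicF}. It tends to zero at $-\infty$ and is unbounded at $+\infty$, so $1$ is an eigenvalue of $q_*$. By Lemma \ref{prufer}, the function $a$ of $q_*$ is not identically zero. By Hurwitz's theorem and the continuity of the Jost solutions, we can choose $\eta_0$ so that every potential $u$ with $\|u-q_*\|_2<\eta_0$ has the following properties:
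\begin{enumerate}
\item[(i)] $u$ has an eigenvalue in the disc $|\lambda-1|\le\frac12$;
\item[(ii)] $|\psi^\pm(0)|\sim1$ for $\lambda\in\mathcal K$, so $|\beta|\sim1$ for every eigenvalue in $\mathcal K$.
\end{enumerate}
If $\lambda$ is an eigenvalue of $u$ with constant $\beta$, then $N\lambda$ is an eigenvalue of $e^{i\theta}u^{N,y}$ with constant $e^{-i\theta}N^{1/2}e^{N\lambda y}\beta$.

Fix one time at which $q$ is $\eta_0$-close to $\mathcal G$, and let $N_0$ be the corresponding scale. By (i), $q$ has an eigenvalue $\lambda_0$ with $|\lambda_0/N_0-1|\le\frac12$, and it is an eigenvalue at all times. For any $(t,\theta,N,y)$ as in the statement, we have $\lambda_0/N\in\mathcal K$. So (ii) gives
\[
N_0^{1/2}e^{y\Re\lambda_0}\sim|\beta(t)|=|\beta(0)|\,e^{2t\Re\lambda_0\Im\lambda_0}.
\]
Taking logarithms, we obtain $y=x_0+Vt+O(N_0^{-1})$ with $V=2\Im\lambda_0$ and a fixed $x_0$. Finally, Lemma \ref{prufer} gives $\arg\lambda_0\le-(2\pi-M)/4$, which is the lower bound on $|V|$.
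\end{proof}

\section{Estimates in $L^\infty_xL^p_t$}\label{sec:mixed}

We now collect three estimates that use only the equation, and not its integrability. Fix a compact interval $I=[t_0,t_1]$, over which all time integrals are taken unless stated otherwise. Let
\[
X_N=N^{1/2}\|q_N\|_{L^\infty_xL^2_t},\qquad\gamma_N=\|q_N(t_0)\|_2+\|q_N(t_1)\|_2 .
\]
Since $q$ is Schwartz, $X_N\to0$ as $N\to0$ and as $N\to\infty$. With $\delta=\frac1{100}$, we define the envelopes
\begin{gather*}
b_\lambda=\sup_N\omega(N/\lambda)^\delta X_N,\qquad\eps_\lambda=\sup_N\omega(N/\lambda)^\delta A_N,\\
d_\lambda=\sup_N\omega(N/\lambda)^\delta\gamma_N+\kappa\,\omega(N_0/\lambda)^\delta .
\end{gather*}
Here $\kappa=(2\pi-M)^{-1/2}$ and $N_0$ is as in Proposition \ref{traj} if the hypothesis of that proposition holds, in which case $M\ge1$. Otherwise, the last term is omitted.

Each envelope varies slowly, in the sense that $b_N\le\omega(N/\lambda)^{-\delta}b_\lambda$. We also have $c_\lambda(t)\lesssim\eps_\lambda\lesssim1$ for all $t$, and $c_\lambda(t_0)+c_\lambda(t_1)\lesssim d_\lambda$. Moreover,
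\begin{equation}\label{dsum}
\sum_\lambda d_\lambda^2\lesssim E:=\frac M{2\pi-M}.
\end{equation}

To take averages over a window of length $L$, we use
\[
\rho_{L,y}(x)=\Big(1+\frac{(x-y)^2}{L^2}\Big)^{-2},\qquad\|u\|_{(L)}^2=\sup_y\frac1L\int_I\int_\R\rho_{L,y}|u|^2\,dx\,dt .
\]
Note that $|\p^k\rho_{L,y}|\lesssim L^{-k}\rho_{L,y}$ for $k\le2$, and $\|u\|_{(L)}\lesssim\|u\|_{L^\infty_xL^2_t}$. The norms $\|\cdot\|_{(L)}$ and $L^\infty_xL^p_t$ are translation invariant. Hence convolution in $x$ with a kernel is bounded on them by the $L^1$ norm of the kernel, and we use this without further comment.

Interpolating between $X_N$ and Bernstein's inequality gives, for $2\le r\le\infty$,
\begin{equation}\label{Lr}
\|q_N\|_{L^\infty_xL^r_t}\lesssim N^{\frac12-\frac2r}X_N^{\frac2r}A_N^{1-\frac2r}.
\end{equation}

\begin{lemma}\label{tri}
The nonlinearity $\mathcal N=|q|^2q$ satisfies
\[
\|P_N\mathcal N\|_{L^\infty_xL^{6/5}_t}\lesssim N^{-1/6}b_N^{5/3}\eps_N^{4/3}.
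\]
\end{lemma}

\begin{proof}
Decompose the three factors into frequencies $H_1\ge H_2\ge H_3$; only $H_1\gtrsim N$ contributes. We place them in $L^2_t$, $L^3_t$ and $L^\infty_t$, respectively. By \eqref{Lr}, the norm is at most a constant times
\[
b_N^{5/3}\eps_N^{4/3}\sum H_1^{-1/2}H_2^{-1/6}H_3^{1/2}\prod_{j=1}^3\omega(H_j/N)^{-\delta}.
\]
Summing in $H_3$ and then in $H_2$ leaves $\sum_{H_1\gtrsim N}H_1^{-1/6}\omega(H_1/N)^{-3\delta}\lesssim N^{-1/6}$.
\end{proof}

\begin{lemma}[Orthogonality in time]\label{orth}
For $H\le N$ and $x,y\in\R$,
\[
\Big|\int_Iq_H(t,x)\overline{q_N(t,y)}\,dt\Big|\lesssim\frac1N\Big(\frac HN\Big)^{1/8}(b_N^2+d_N^2).
\]
\end{lemma}

\begin{proof}
Let $u=\p^{-2}q_N$. The equation gives $q_N=-i\p_tu-i\p^{-1}P_N\mathcal N$ and $\p_tq_H=iq_H''-\p P_H\mathcal N$. We insert the first identity, integrate by parts in $t$, and insert the second. By Bernstein's inequality, the boundary terms are $O(H^{1/2}N^{-3/2}\gamma_H\gamma_N)$. By \eqref{Lr} and Lemma \ref{tri}, the other terms satisfy
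\begin{align*}
\int|q_H''||u|\,dt&\lesssim H^{3/2}N^{-5/2}b_Hb_N,\\
\int|\p P_H\mathcal N||u|\,dt&\lesssim H^{5/6}N^{-11/6}b_H^{5/3}b_N^{1/3},\\
\int|q_H||\p^{-1}P_N\mathcal N|\,dt&\lesssim H^{1/6}N^{-7/6}b_H^{1/3}b_N^{5/3}.
\end{align*}
We conclude using $b_H\le(N/H)^\delta b_N$ and $\gamma_H\le(N/H)^\delta d_N$.
\end{proof}

For $L\ge1/N$, Bernstein's inequality in its local form gives
\begin{equation}\label{bern}
X_N^2\lesssim NL\cdot N\|q_N\|_{(L)}^2 .
\end{equation}
The next lemma removes the loss $NL$ when $\eps_N$ is small.

\begin{lemma}[Propagation in space]\label{side}
For $L\ge1/N$,
\[
X_N^2\lesssim N\|q_N\|_{(L)}^2+d_N^2+NL\,\eps_N^2b_N^2 .
\]
\end{lemma}

\begin{proof}
Let $P^\pm$ be a smooth multiplier at scale $N$, equal to one on $\pm[N/2,2N]$ and vanishing on the opposite half-line. It suffices to estimate $u=P^\pm q_N$. We have
\[
\p_t|u|^2+(2\Im\bar uu')'=-2\Re(\bar u\,\p P^\pm P_N\mathcal N).
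\]
By \eqref{Lr} and Lemma \ref{tri}, the function $\Phi(x)=\int_I\Im(\bar uu')\,dt$ therefore satisfies
\begin{equation}\label{Phi}
|\Phi(x)-\Phi(x')|\lesssim d_N^2+N|x-x'|\,\eps_N^2b_N^2 .
\end{equation}

Let $\zeta$ be a real Schwartz function with $\zeta(0)=1$ and spectrum in $[-\frac14,\frac14]$. The function $\tilde u=\zeta(N(x-y))u$ has spectrum in $\pm[N/4,3N]$, so
\[
|u(t,y)|^2\lesssim N\|\tilde u\|_2^2\lesssim\pm\int\Im(\bar{\tilde u}\tilde u')\,dx=\pm\int\zeta(N(x-y))^2\Im(\bar uu')\,dx .
\]
Thus $N\int_I|u(t,y)|^2dt$ is bounded by the modulus of an average of $\Phi$ at scale $1/N$ around $y$. By \eqref{Phi}, this differs from the average of $\Phi$ against $\rho_{L,y}$ by $O(d_N^2+NL\eps_N^2b_N^2)$. The latter average is $O(\|u\|_{(L)}\|u'\|_{(L)})=O(N\|q_N\|_{(L)}^2)$.
\end{proof}

\section{Coercivity of the flux}\label{sec:flux}

We now turn Proposition \ref{flux} into an estimate at the scales $\lambda$ where $\eps_\lambda$ is small. No smallness is assumed at other scales. Let $\mu\le\lambda/4$ be dyadic, and set
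\[
\ell=q_{\le\mu},\qquad g=f-\ell,\qquad e=\lambda^2|h|^2+|f'|^2+|f|^6 .
\]

\begin{lemma}\label{coer}
There are absolute constants $\eps_0,c_1>0$ such that the following holds if $\eps_\lambda\le\eps_0$. There is a function $S(t,x)\ge0$ with $\sup_x\int_\R S\,dt\lesssim\lambda d_\lambda^2$ such that, at every time and for every $\rho=\rho_{L,y}$,
\[
\int\rho\Big(|\Xi|^2-\frac1{16}|f|^6\Big)\ge c_1\int\rho\,e-C\int\rho\big(|\ell'|^2+|\ell|^6+L^{-2}|g|^2+S\big).
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{GN} with a small absolute parameter $\eta_1$, and choose $\eps_0$ afterwards, with $\eps_0^2\le\eta_1$.

By Lemma \ref{small}, $g=p(-i\p)q+O_{L^2}(\eps_\lambda^2)$, where
\[
p(\xi)=r(\xi)-\chi(\xi/\mu),\qquad r(\xi)=\frac\lambda{\lambda+i\xi}.
\]
We have $\Re r=|r|^2$, and $|r|^2\ge\frac45$ on the support of $\chi(\cdot/\mu)$. Hence
\begin{equation}\label{psym}
1-|p|^2=|1-r|^2+\chi(\cdot/\mu)\big(2|r|^2-\chi(\cdot/\mu)\big)\gtrsim|1-p|^2 .
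\end{equation}
In particular, $\|g\|_2^2\le2\pi+C\eps_0^2$. Let
\[
v=g\exp\Big(\frac{3i}4\int_{-\infty}^x|g|^2\Big).
\]
The map $g\mapsto v$ is bi-Lipschitz on bounded subsets of $L^2$, and sends $e^{i\theta}q_*^{N,y}$ to $e^{i\theta}Q^{N,y}$.

Suppose that $\|v-e^{i\theta}Q^{N,y_*}\|_2<\eta_1$ at time $t$. Then $p(-i\p)q$ is $O(\eta_1)$-close to $e^{i\theta}q_*^{N,y_*}$, so its squared norm is at least $M-C\eta_1$. By \eqref{psym}, $q(t)$ is $O(\eta_1^{1/2})$-close to the same function. For small $\eta_1$, Proposition \ref{traj} therefore applies to $(t,\theta,N,y_*)$. Moreover, $\lambda\gtrsim N$, because $|p(\xi)|\lesssim\lambda/(\lambda+|\xi|)$ and $\|p(-i\p)q_*^{N,y_*}\|_2\ge1$.

If this situation occurs at some time, we set
\[
S(t,x)=N_0^3e^{-cN_0|x-x_0-Vt|}
\]
with a small absolute $c>0$. Otherwise, we set $S=0$. In the first case,
\[
\frac1\lambda\int_\R S\,dt\lesssim\frac{N_0^2}{\lambda|V|}\lesssim\frac{N_0}{\lambda(2\pi-M)}\lesssim d_\lambda^2 .
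\]
In both cases, Lemma \ref{GN} gives, at every time,
\begin{equation}\label{GNv}
\frac1{16}\int\rho|g|^6\le(1-c_0)\int\rho|v'|^2+C\int\rho\,(L^{-2}|g|^2+S).
\end{equation}

It remains to replace $g$ by $f$. By \eqref{Ric},
\[
|v'|=\big|g'+\tfrac{3i}4|g|^2g\big|=\big|\Xi-\tfrac i2\bar hf^2-\ell'-\tfrac{3i}4(|f|^2f-|g|^2g)\big| .
\]
We have $|f|^2\lesssim\eps_0^2\lambda$ and $\lambda|h|\le|\Xi|+|f|^3$. For $\eps_0^2\le\sigma<1$, Young's inequality then yields
\begin{align*}
|v'|^2&\le(1+C\sigma)|\Xi|^2+C\sigma|f|^6+C_\sigma(|\ell'|^2+|\ell|^6),\\
|f|^6&\le(1+\sigma)|g|^6+C_\sigma|\ell|^6 .
\end{align*}
We insert these into \eqref{GNv} and take $\sigma$ small compared with $c_0$. This proves the lemma with $|\Xi|^2+|f|^6$ in place of $e$. Finally, $e\lesssim|\Xi|^2+|f|^6$ by \eqref{Ric}.
\end{proof}

\begin{proposition}[Smoothing on a window]\label{window}
After decreasing $\eps_0$, there is an absolute dyadic $K\ge1$ with the following property. If $\eps_\lambda\le\eps_0$, $\mu\le\lambda/4$ and $L=K/\mu$, then
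\[
\mathcal F(\lambda):=\lambda\|h_\lambda\|_{(L)}^2+\lambda^{-1}\|f_\lambda'\|_{(L)}^2
\]
satisfies
\begin{equation}\label{wineq}
\mathcal F(\lambda)\lesssim d_\lambda^2+\frac\mu\lambda(b_\mu^2+d_\mu^2)+\eps_\lambda\sum_{H>\lambda}(\lambda H)^{1/2}\|q_H\|_{(L)}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal E=\lambda^{-1}\|\sqrt e\|_{(L)}^2$, which is finite and dominates $\mathcal F(\lambda)$. Let $\Sigma$ denote the sum in \eqref{wineq}. With $\rho=\rho_{L,y}$ and $\phi(x)=\int_{-\infty}^x\rho$, Proposition \ref{flux} gives
\begin{equation}\label{mor}
\begin{aligned}
\frac2\lambda\iint\rho\Big(|\Xi|^2-\frac1{16}|f|^6\Big)&=\Big[\int\phi\Im(q\bar f)\,dx\Big]_{t_0}^{t_1}\\
&\quad-\iint\rho\,(\Re w+|h|^2)\Im w-\iint\rho'\Re w .
\end{aligned}
\end{equation}
We divide by $L$, apply Lemma \ref{coer}, and take the supremum in $y$. This bounds $\mathcal E$ by four groups of terms.

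\emph{The errors in Lemma \ref{coer}.} The function $S$ contributes $O(d_\lambda^2)$. By \eqref{Lr},
\[
\|\ell'\|_{L^\infty_xL^2_t}^2+\|\ell\|_{L^\infty_xL^6_t}^6\lesssim\mu b_\mu^2,
\]
so $\ell$ contributes $O(\mu\lambda^{-1}b_\mu^2)$. Since $g=P_{>\mu}f-P_{\le\mu}h$, we have $\|g\|_{(L)}\lesssim\mu^{-1}\|f'\|_{(L)}+\|h\|_{(L)}$. Thus $g$ contributes $O(K^{-2}\mathcal E)$.

\emph{The boundary terms.} Note that $\|\phi\|_\infty=\|\phi'\|_1\sim L$. By Lemma \ref{small}, replacing $f$ by $f^0$ costs $O(Lc_\lambda^2)$. Next, $\Im(q\overline{f^0})=\lambda^{-1}\Im(\overline{f^0}\,\p f^0)$. For any Schwartz function $u$,
\[
\Big|\int\phi\,\overline{u_H}\,u_N'\Big|\lesssim L(HN)^{1/2}\|u_H\|_2\|u_N\|_2 .
\]
If $H\sim N$, this is the Cauchy--Schwarz inequality. Otherwise, $\overline{u_H}u_N'$ has frequencies of size $\max(H,N)$, so we can move a derivative onto $\phi$ and apply Bernstein's inequality to both factors. Summing with \eqref{f0}, we find that the boundary terms contribute $O(d_\lambda^2)$.

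\emph{The second term on the right of \eqref{mor}.} Its integrand is at most $\rho(|f|^2|h|^2+|f||h|^3)$. Since $\|f\|_\infty\lesssim\lambda^{1/2}\eps_\lambda$, the first part contributes $O(\eps_\lambda^2\mathcal E)$. For the second, write $h=h_1+q_{>\lambda}$, where $h_1=q_{\le\lambda}-f$. Then $\|h_1\|_\infty\lesssim\lambda^{1/2}\eps_\lambda$, and $\lambda\|q_{>\lambda}\|_{(L)}^2\lesssim\Sigma$ by the Cauchy--Schwarz inequality. Hence $|f||h_1|^3$ contributes $O(\eps_\lambda^2(\mathcal E+\Sigma))$. Placing the lowest of the three frequencies in $L^\infty$ and using Schur's test, we also get
\[
\frac1L\iint\rho|f||q_{>\lambda}|^3\lesssim\eps_\lambda\lambda^{1/2}\sum_{H_1\ge H_2>\lambda}H_2^{1/2}\|q_{H_1}\|_{(L)}\|q_{H_2}\|_{(L)}\lesssim\eps_\lambda\Sigma .
\]

\emph{The last term of \eqref{mor}.} Let $\tilde\rho=(\lambda-\p)^{-1}\rho$, which is $\lambda^{-1}$ times an average of translates of $\rho$. By \eqref{Rew},
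\[
\int\rho'\Re w=-\frac12\int\tilde\rho''|q|^2+\frac12\int\tilde\rho''|h|^2+\frac12\int\tilde\rho'|f|^2\Im w .
\]
Since $\lambda L\ge K$, the last two terms contribute $O(K^{-1}\mathcal E)$. For the first, we decompose the time-integrated density as
\[
\int_I|q|^2dt=\sum_ND_N,\qquad D_N=\int_I\big(|q_{\le N}|^2-|q_{\le N/2}|^2\big)\,dt .
\]
Lemma \ref{orth} gives $\|D_N\|_\infty\lesssim N^{-1}(b_N^2+d_N^2)$, and $D_N$ has spectrum in $[-4N,4N]$. When $N\le1/L$, we move both derivatives from $\tilde\rho$ to $D_N$. This gives
\[
\frac1L\sum_N\Big|\int\tilde\rho''D_N\Big|\lesssim\frac1\lambda\sum_N\frac{\min(L^{-2},N^2)}N(b_N^2+d_N^2)\lesssim\frac\mu\lambda(b_\mu^2+d_\mu^2).
\]

Altogether, $\mathcal E$ is bounded by the right side of \eqref{wineq} plus $O((K^{-1}+\eps_0^2)\mathcal E)$. We absorb the last term by taking $K$ large and $\eps_0$ small.
\end{proof}

We will use $\mathcal F$ through the following consequence of $q=f+h$: for $N\le\lambda$,
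\begin{equation}\label{qN}
\|q_N\|_{(L)}^2\lesssim\|h\|_{(L)}^2+N^{-2}\|f'\|_{(L)}^2\lesssim\lambda N^{-2}\mathcal F(\lambda).
\end{equation}

\section{Proof of the main theorem (Theorem \ref{main})}\label{sec:proof}

\subsection{Schwartz solutions}\label{sec:schw}

Let $\eps_1\le\eps_0$ be a small absolute constant, to be fixed below, and let
\[
\mathcal B=\{\lambda\in2^{\mathbb Z}:\eps_\lambda>\eps_1\}.
\]
Every $\lambda\in\mathcal B$ lies within a bounded ratio of some $N$ with $A_N>\eps_1$. By Proposition \ref{transport}, $\mathcal B$ has at most $J$ elements, where $J$ depends only on $\eps_1$. We first reduce the problem to these scales.

\begin{lemma}\label{good}
If $\eps_1$ is small enough, then for every $\lambda$,
\begin{equation}\label{reduce}
b_\lambda\lesssim d_\lambda+\max_{N\in\mathcal B}\omega(N/\lambda)^\delta X_N .
\end{equation}
\end{lemma}

\begin{proof}
Let $N\notin\mathcal B$. We apply Proposition \ref{window} at the scale $N$, with $\mu=N/\Lambda$ for a dyadic $\Lambda\ge4$. The sum in \eqref{wineq} is $O(b_N^2)$, so \eqref{qN} gives
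\[
N\|q_N\|_{(L)}^2\lesssim d_N^2+(\Lambda^{-1+2\delta}+\eps_1)b_N^2 .
\]
Since $NL=K\Lambda$, Lemma \ref{side} yields
\[
X_N^2\lesssim d_N^2+(\Lambda^{-1+2\delta}+\eps_1+K\Lambda\eps_1^2)b_N^2 .
\]
Choosing $\Lambda$ large and then $\eps_1$ small, we obtain
\begin{equation}\label{contr}
X_N^2\le Cd_N^2+\tfrac12b_N^2\qquad\text{for }N\notin\mathcal B .
\end{equation}

Now let $N$ attain the supremum that defines $b_\lambda$. If $N\in\mathcal B$, then \eqref{reduce} is clear. Otherwise, $b_N\le\omega(N/\lambda)^{-\delta}b_\lambda=X_N$, so \eqref{contr} gives $X_N\lesssim d_N$. Hence $b_\lambda\lesssim\omega(N/\lambda)^\delta d_N\le d_\lambda$.
\end{proof}

\begin{lemma}\label{bad}
If $\eps_1$ is small enough, then $Y:=\max_{N\in\mathcal B}X_N$ satisfies $Y^2\lesssim E$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal B$ is not empty. After a dyadic rescaling, the maximum is attained at $N=1$. By Lemma \ref{good}, $X_H^2\lesssim E+Y^2$ for all $H$.

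Let $R\ge2$ be a large dyadic number. We choose a gap in $\mathcal B$ below the scale $1$, and then a much wider gap above it. The intervals $(\mu/R,\mu R)$ with $\mu=R^{-2},\dots,R^{-2(J+1)}$ are disjoint, so one of them misses $\mathcal B$. Fix this $\mu$ and let $L=K/\mu$. By Lemma \ref{good},
\begin{equation}\label{bmu}
b_\mu^2+d_\mu^2\lesssim E+R^{-2\delta}Y^2 .
\end{equation}
Next, define $\lambda_0=1$ and $\lambda_{k+1}=\lambda_k(RL\lambda_k)^4$. For some $k\le J$, the interval $[\lambda_k,\lambda_{k+1})$ misses $\mathcal B$. Set
\[
Z=\max_{\lambda_k\le\lambda<\lambda_{k+1}}(\lambda_k/\lambda)^{1/4}\mathcal F(\lambda),
\]
with the same $L$ for all $\lambda$.

Proposition \ref{window} applies to each of these $\lambda$. In the sum in \eqref{wineq}, we use
\[
H\|q_H\|_{(L)}^2\lesssim
\begin{cases}
\mathcal F(H)\le(H/\lambda_k)^{1/4}Z&\text{if }H<\lambda_{k+1},\\
E+Y^2&\text{if }H\ge\lambda_{k+1}.
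\end{cases}
\]
Together with \eqref{bmu}, this gives
\[
Z\lesssim E+\frac\mu{\lambda_k}(E+R^{-2\delta}Y^2)+\eps_1Z+\Big(\frac{\lambda_k}{\lambda_{k+1}}\Big)^{1/4}(E+Y^2).
\]
The implicit constant does not depend on $\eps_1$ or $R$. We now fix $\eps_1$ so that the term $\eps_1Z$ can be absorbed; this also fixes $J$. By \eqref{bern} and \eqref{qN},
\[
Y^2=X_1^2\lesssim L\lambda_kZ\lesssim L\lambda_kE+K(E+R^{-2\delta}Y^2)+R^{-1}(E+Y^2).
\]
We fix $R$ so large that the terms containing $Y^2$ can be absorbed. Then $L\lambda_k$ is bounded in terms of $K$, $R$ and $J$, which are absolute constants.
\end{proof}

By Lemmas \ref{good} and \ref{bad} and by \eqref{dsum},
\[
\sum_NX_N^2\le\sum_Nb_N^2\lesssim E+JY^2\lesssim E .
\]
Furthermore, $|\p|^{1/2}q_N$ is the convolution of $q_N$ with a kernel of $L^1$ norm $O(N^{1/2})$. Hence Lemma \ref{orth} gives, for every $x$,
\[
\int_I\big||\p|^{1/2}q(t,x)\big|^2dt\lesssim\sum_{H\le N}\frac{(HN)^{1/2}}N\Big(\frac HN\Big)^{1/8}(b_N^2+d_N^2)\lesssim E .
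\]
The constants do not depend on $I$, so \eqref{maineq} holds for Schwartz solutions.

\subsection{General data and the corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q_0\in L^2$ have mass $M<2\pi$, and approximate it by Schwartz data. By \cite[Theorem 1.1]{HKNV}, the solutions converge in $C(I;L^2)$ for every compact interval $I$. Both terms on the left of \eqref{maineq} are lower semicontinuous under this convergence, because $L^\infty_xL^2_t$ is the dual of $L^1_xL^2_t$. Hence \eqref{maineq} passes to the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
We have $\sum_{N\ge1}(N+\xi^2/N)^{-1}\lesssim(1+|\xi|)^{-1}$. By the Cauchy--Schwarz inequality in Fourier space, any functions $u^{(N)}\in H^1$ therefore satisfy
\[
\Big\|\sum_{N\ge1}u^{(N)}\Big\|_{H^{1/2}}^2\lesssim\sum_{N\ge1}\big(N\|u^{(N)}\|_2^2+N^{-1}\|\p u^{(N)}\|_2^2\big).
\]
Take $u^{(1)}=W(\cdot-y)q_{\le1}$ and $u^{(N)}=W(\cdot-y)q_N$ for $N\ge2$, and integrate over $|t|\le1$. The right side is then $O(M+\sum_NN\|q_N\|_{L^\infty_xL^2_t}^2)$, which is $O(M/(2\pi-M))$ by Theorem \ref{main}.
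\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
By approximation, \eqref{W1} holds for $L^2$ solutions with $M<2\pi$. Averaging it over $k$ consecutive scales gives
\[
M_0(2^{-k}\lambda)-C/k\le M_t(\lambda)\le M_0(2^k\lambda)+C/k .
\]
Hence $\|q_{\le\mu}(t)\|_2+\|q_{>\lambda}(t)\|_2\to0$ as $\mu\to0$ and $\lambda\to\infty$, uniformly in $t$. For each of the finitely many remaining $N$, Theorem \ref{main} gives
\[
\frac1T\int_{-T}^T\int_{|x|\le R(T)}|q_N|^2\,dx\,dt\lesssim\frac{E\,R(T)}{NT}\longrightarrow0 .\qedhere
\]
\end{proof}

\appendix

\section{A weighted Gagliardo--Nirenberg inequality}

We use two classical facts. The first is the sharp inequality \cite{We1}
\begin{equation}\label{sharpGN}
\frac1{16}\|v\|_6^6\le\Big(\frac{\|v\|_2^2}{2\pi}\Big)^2\|v'\|_2^2,\qquad v\in H^1(\R).
\end{equation}
The second is the compactness of its optimizing sequences \cite{Li,We2}. If $v_n\neq0$, $\|v_n\|_2^2\le2\pi+o(1)$ and $\frac1{16}\|v_n\|_6^6\ge(1-o(1))\|v_n'\|_2^2$, then $\dist(v_n,\mathcal G_0)\to0$.

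\begin{lemma}\label{GN}
For every sufficiently small $\eta_1>0$, there are $c_0,\tau,C>0$ such that the following holds. If $v\in H^1$, $\|v\|_2^2\le2\pi+\tau$ and $\rho=\rho_{L,y}$, then
\[
\frac1{16}\int\rho|v|^6\le(1-c_0)\int\rho|v'|^2+C\int\rho\,(L^{-2}|v|^2+S_v).
\]
Here we may take $S_v=0$ if $\dist(v,\mathcal G_0)\ge\eta_1$, and $S_v=N^3e^{-2N|x-y_*|}$ if $\|v-e^{i\theta}Q^{N,y_*}\|_2<\eta_1$.
\end{lemma}

\begin{proof}
We begin with a localization argument. Suppose that $u\in H^1$ satisfies $\|\zeta u\|_6^6\le B\|(\zeta u)'\|_2^2$ for all smooth, compactly supported $0\le\zeta\le1$. For small $\sigma>0$, let $\zeta_0$ be such a function, supported in $[-1,1]$ and equal to one on $[-1+\sigma,1-\sigma]$. Apply the hypothesis with $\zeta(x)=\zeta_0((x-z)/(\sigma L))$, and use
\[
|(\zeta u)'|^2\le(1+\sigma)\zeta^2|u'|^2+2\sigma^{-1}|\zeta'|^2|u|^2 .
\]
On the support of $\zeta$, we have $\rho(x)=(1+O(\sigma))\rho(z)$. Multiplying by $\rho(z)$ and integrating in $z$, we obtain
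\begin{equation}\label{loc}
\int\rho|u|^6\le(1+C\sigma)B\int\rho|u'|^2+C_\sigma BL^{-2}\int\rho|u|^2 .
\end{equation}

Suppose first that $\dist(v,\mathcal G_0)\ge\eta_1$. Let $\eta_2$ be a small multiple of $\eta_1^2$, and take $\tau\le\eta_2$. If $\dist(\zeta v,\mathcal G_0)<\eta_2$ for some $\zeta$ as above, then
\[
\|v-\zeta v\|_2^2\le\|v\|_2^2-\|\zeta v\|_2^2\lesssim\eta_2,
\]
which contradicts $\dist(v,\mathcal G_0)\ge\eta_1$. Hence $\dist(\zeta v,\mathcal G_0)\ge\eta_2$ for all $\zeta$. By the compactness of optimizing sequences, there are $c_0,\tau>0$ such that $\frac1{16}\|\zeta v\|_6^6\le(1-2c_0)\|(\zeta v)'\|_2^2$. We conclude by \eqref{loc} with $\sigma$ small.

Suppose next that $\|v-e^{i\theta}Q^{N,y_*}\|_2<\eta_1$. The function $u=(|v|-Q^{N,y_*})_+$ satisfies $\|u\|_2\le\eta_1$, so \eqref{sharpGN} gives \eqref{loc} with $B=O(\eta_1^4)$. Since $Q^6+|Q'|^2\lesssim e^{-2|x|}$, we have
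\[
|v|^6\lesssim u^6+S_v,\qquad|u'|^2\lesssim|v'|^2+S_v,\qquad u\le|v| .
\]
The claim follows when $\eta_1$ is small.
\end{proof}

\end{document}
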